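# Upper bound on the crossover temperature for nucleation on vortex lines in dilute ³He-⁴He liquid mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase separation seeded by a ⁴He vortex line filled with ³He. We use the hollow core model, allowing the core radius to depend arbitrarily on position and imaginary time. At zero pressure, within 2% of the supersaturation at which the core becomes unstable, we prove that the nucleation exponent is exactly the Arrhenius one for all $T$ above 4.7 mK. The proof uses only the inertia of the displaced ⁴He, so it holds for any additional ³He inertia or friction, and it excludes first order as well as second order crossovers. We also prove that no separation is observable outside this 2% window for $0<T\le14$ mK. Vortex lines thus give a critical supersaturation that is both small and nearly constant below 10 mK, without any quantum crossover at that temperature.

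## I. Introduction

Supersaturated helium mixtures remain liquid at absolute zero, and are therefore a natural place to look for nucleation by tunneling. Experiments find that they separate at a supersaturation $\Delta x_{cr}$ of about 1% or less, and that $\Delta x_{cr}$ hardly depends on temperature below about 10 mK [1,2]. This temperature has been read as the thermal-to-quantum crossover $T^*$.

Barranco et al. [2] compared two seeds with these data. Droplets of ³He give a suitable $T^*$ but a far too large $\Delta x_{cr}$. Vortex lines filled with ³He, proposed in Ref. [3], give $\Delta x_{cr}\approx1.3\%$ but $T^*\sim1$ mK. Burmistrov and Dubovskii [4] later estimated the crossover on a vortex in the limits of weak and nearly critical supersaturation. They also estimated the effect of friction, and discussed how the instability of the core limits the attainable supersaturation.

Both calculations expand the core as a uniform cylinder, with a mass that depends on a logarithmic cutoff. They leave open three ways in which $T^*$ could be higher.

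1. The barrier of a cylinder is proportional to its length. The true critical nucleus is a localized bulge, as is known for dislocations [5] and for cavitation on vortices [6], and its inertia is different.
2. Most of the mass comes from the flow of ³He, whose hydrodynamic description is doubtful at these temperatures [2].
3. The small-oscillation criterion for $T^*$ [7] fails if the crossover is of first order [8], because a large-amplitude path then takes over at a higher temperature.

Our aim is to close these three possibilities by bounding the action of all periodic paths of the core. We borrow the use of the time-averaged path as a reaction coordinate [9], and the idea that short periods exclude nonconstant orbits [10]. The new difficulties are that the inertia is nonlocal, vanishes at short wavelengths and depends on the shape, while the energy is unbounded below.

## II. Formalism

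Let $\sigma$ be the interfacial tension, $\rho_{4m}$ the ⁴He density in the mixture, $\rho_{30}$ the density of pure ³He and $n$ the circulation number. We measure lengths, energies and frequencies in units of

$$R_0=\frac{n^2\hbar^2\rho_{4m}}{2\sigma m_4},\qquad \Omega_0=2\pi\sigma R_0^2,\qquad \omega_0=\Big(\frac{\sigma}{m_4\rho_{4m}R_0^3}\Big)^{1/2},\tag{1}$$

and define $k_BT_0=\hbar\omega_0/2\pi$. For $n=1$ and zero pressure, Ref. [2] gives $R_0=7.6$ Å and $\rho_{4m}=0.020$ Å⁻³. With $\hbar^2/m_4=12.12$ K Å² this yields $\Omega_0=5.79$ K and $T_0=23.6$ mK. As in Ref. [2], material parameters are held at their $T=0$ values.

The core occupies $r<R(z,\tau)$, and a prime denotes $\partial_z$. Its energy relative to the metastable vortex is

$$E=\int dz\Big[R\big(\sqrt{1+R'^2}-1\big)+W(R)\Big],\qquad W(R)=\Big[r-\frac p2r^2-\ln r\Big]_{r=R_<}^{r=R}.\tag{2}$$

Here $p=\Delta\mu_3/4\mu_c\equiv(1-\epsilon)/4$, where $\Delta\mu_3$ is the ³He chemical potential excess and $\mu_c=\sigma/(4R_0\rho_{30})$. For $0<\epsilon<1$, $W$ has a minimum at $R_<=2/(1+\sqrt\epsilon)$ and a maximum at $R_>=2/(1-\sqrt\epsilon)$. They merge at the vortex spinodal $\epsilon=0$, which corresponds to $\Delta x\approx1.3\%$ [2].

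A *path* is a positive Lipschitz function $R(z,\tau)$ of period $2\pi/\omega$ in $\tau$, with $\omega=T/T_0$. We require $R-R_<$ and its derivatives to decay exponentially in $|z|$. Writing $\langle\cdot\rangle$ for the average over a period, the imaginary-time action divided by $\hbar$ is $(\Omega_0/k_BT)\,\mathcal A$, with

$$\mathcal A=\langle K+E\rangle+\mathcal A_3,\qquad K=\frac12\int_{r>R}(v_r^2+v_z^2)\,r\,dr\,dz .\tag{3}$$

The ⁴He velocity $\vec v$ is divergence free and follows the surface: $\dot R=v_r-R'v_z$. The energy of the circulation is already contained in $E$.

The term $\mathcal A_3$ collects all remaining dynamics. We assume only that **$\mathcal A_3\ge0$, with $\mathcal A_3=0$ on static paths**. The ³He kinetic energy of Ref. [2] has this form, as do friction terms of the Caldeira–Leggett type [11] with any memory kernel.

The nucleation rate is proportional to $e^{-S}$, where $S$ is the action of the lowest saddle point separating the two phases. We define it as the height of the mountain pass,

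$$S=\frac{\Omega_0}{k_BT}\,\inf_{\text{families}}\ \sup_{\text{paths in the family}}\mathcal A .\tag{4}$$

The families are one-parameter sets of paths, continuous in the uniform norm. They start at $R\equiv R_<$ and end at a grown droplet. By this we mean any static core with $E<0$ whose radius exceeds 6 over a length of at least 5.

## III. Energy barrier and bounds on the imaginary-time action

### A. The localized critical nucleus

We shall repeatedly use the Cauchy–Schwarz inequality in the form

$$R\big(\sqrt{1+R'^2}-1\big)\ge sRR'-Rj(s),\qquad j(s)\equiv1-\sqrt{1-s^2},\quad|s|\le1,\tag{5}$$

with equality for $s=R'/\sqrt{1+R'^2}$.

Let $\epsilon\le1/49$, and let $R_m>R_>$ be the zero of $W$. At $\epsilon=1/49$ one has $R_<=7/4$, $R_>=7/3$ and

$$W(7/3)=\tfrac7{24}-\ln\tfrac43<0.004,\qquad W(8/3)=\tfrac{165}{392}-\ln\tfrac{32}{21}<0 .$$

Since $\partial W/\partial p=-(R^2-R_<^2)/2$, it follows that $R_<\ge7/4$, $R_m<8/3$ and $W<0.004$ on $[R_<,R_m]$ for all $\epsilon\le1/49$.

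Define $\theta(r)\ge0$ by $rj(\theta)=W(r)$ on $[R_<,R_m]$, and set $\theta=0$ for $r<R_<$. From $\theta^2\le2W/r$ we get $\theta<0.068$. The critical nucleus $R_*(z)$ is Cahn's solution [5]. It is the even profile with $R_*(0)=R_m$ that decreases to $R_<$ with $|R_*'|/\sqrt{1+R_*'^2}=\theta(R_*)$. By Eq. (5), its energy is

$$E_b(\epsilon)=2\int_{R_<}^{R_m}r\theta\,dr=2\int_{R_<}^{R_m}\sqrt{W(2r-W)}\,dr<0.068\Big(\frac{64}9-\frac{49}{16}\Big)<0.276 .\tag{6}$$

For a lower bound, put $y=r-R_<$ and $d=R_>-R_<$. Since $dW/dr=py(d-y)/r\ge py(d-y)/R_>$, we have $W\ge(p/R_>)\,y^2(d/2-y/3)$. Also $2r-W\ge2R_<$. Integrating up to $y=3d/2$ gives

$$E_b\ge\frac65\Big(\frac{pR_<}{R_>}\Big)^{1/2}d^{5/2}=\frac{96}5\,\epsilon^{5/4}\,\frac{1-\sqrt\epsilon}{(1-\epsilon)^{5/2}} .\tag{7}$$

In particular, $\Omega_0E_b(1/49)>0.77$ K.

A static family crosses the barrier without exceeding $E_b$. First take the profiles $R_*(|z|+c)$, with $c$ decreasing from $\infty$ to 0. Their energy is the integral (6) stopped at $R_*(c)$. Next insert a cylinder of radius $R_m$ and length $\ell$, which costs nothing. Finally raise its radius to $\rho$, joining it to the two halves by cones of unit slope. The energy is then

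$$E_b+\ell\,W(\rho)+2\int_{R_m}^\rho\big[(\sqrt2-1)r+W(r)\big]dr .$$

Beyond $R_m$, $W$ is concave with strictly negative slope. For large $\ell$ the energy therefore stays at or below $E_b$ up to any prescribed $\rho$, and ends negative. Hence $S\le\Omega_0E_b/k_BT$ at every temperature.

Our main result is the converse. Let $T_1=T_0/5$ (4.7 mK), $\bar\epsilon=\min(\epsilon,1/49)$ and $\bar E=E_b(\bar\epsilon)$. For every $\mathcal A_3$ allowed in Sec. II,

$$S=\frac{\Omega_0E_b(\epsilon)}{k_BT}\qquad\text{if }T\ge T_1,\ \epsilon\le\tfrac1{49},\tag{8a}$$

$$S\ge\frac{\Omega_0\bar E}{k_BT}\qquad\text{if }T\ge T_1,\ 0<\epsilon<1,\tag{8b}$$

$$S\ge\frac{\Omega_0\bar E}{k_B(T+2T_1)}\qquad\text{if }T<T_1,\ 0<\epsilon<1.\tag{8c}$$

Equation (8a) follows from (8b) and the static family. We now prove (8b) and (8c).

From here on, $\theta$ and $R_m$ refer to $\bar\epsilon$, while $W$ refers to the actual $\epsilon$. The sign of $\partial W/\partial p$, together with $W\ge0$ on $(0,2]$, gives

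$$W(r)\ge rj(\theta(r)),\qquad0<r\le R_m.\tag{9}$$

### B. Inertia of the displaced ⁴He

Let $h(r)$ equal 1 for $r\le3$, $(9-r)/6$ for $3\le r\le9$, and 0 beyond. Our collective field is

$$B(z,\tau)=\int_0^{R(z,\tau)}h(r)\,r\,dr.$$

It equals $R^2/2$ for $R\le3$, takes the value $57/4$ at $R=6$, and saturates at $39/2$.

For any test function $\varphi(z)$, the conditions on $\vec v$ and the divergence theorem give

$$\int\varphi\dot B\,dz=-\int_{r>R}\vec v\cdot\nabla(h\varphi)\,r\,dr\,dz .$$

Now $\int(dh/dr)^2r\,dr=1$ and $\int h^2r\,dr=27/2$. The square of the right-hand side is thus at most $2K\int(\varphi^2+\frac{27}2\varphi'^2)\,dz$. Therefore

$$K\ge\tfrac12\|\dot B\|^2,\qquad \|f\|^2\equiv\sup_\varphi\frac{(\int\varphi f\,dz)^2}{\int(\varphi^2+\frac{27}2\varphi'^2)\,dz}=\int\frac{dk}{2\pi}\,\frac{|\hat f(k)|^2}{1+\frac{27}2k^2}.\tag{10}$$

This holds for every shape of the core and needs no cutoff.

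### C. Action of a periodic path

Write $B=b+Y$ with $b=\langle B\rangle$, and let $\bar R=\sqrt{2b}$. We call a path *confined* if

(i) $\bar R(z)\le R_m$ for all $z$;

(ii) at each $\tau$, every $z$ interval on which $R>6$ has length at most $24/5$.

A confined path may contain arbitrarily tall thin protrusions. We call it *marginal* if $\bar R$ reaches $R_m$, or if at some instant $R\ge6$ on an interval of length $24/5$. We shall show that, for $\omega\ge1/5$,

$$\langle K+E\rangle\ge0\ \text{ on confined paths},\qquad\langle K+E\rangle\ge\bar E\ \text{ on marginal paths}.\tag{11}$$

The Appendix shows that (ii) implies, at each $\tau$ and for any square integrable $t(z)$ with $|t|\le1$,

$$E\ge\int dz\,\big[tB'-\tilde R(B)\,j(t)+\tilde W(B)\big].\tag{12}$$

Here $\tilde R(B)=\min(\sqrt{2B},3)$ is concave. The function $\tilde W$ equals $W(\sqrt{2B})$ for $B\le9/2$, and satisfies $d^2\tilde W/dB^2\ge-1/50$ everywhere.

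We choose $t=t_0+t_1$, where

$$t_0=\theta(\bar R)\,\mathrm{sgn}\,b',\qquad t_1=\tfrac{11}{40}\,\Pi'*Y,\qquad\Pi(z)=\tfrac1{10}e^{-|z|/5},$$

and $*$ denotes convolution in $z$. The static part $t_0$ will reproduce the barrier. The part $t_1$ has zero time average and extracts the stiffness of short wavelengths.

If $0\le f\le M$, then $|\Pi'*f|\le M/10$. Since $B\le39/2$ and $b\le32/9$, we have $|t_1|<0.635$, and so $|t|<0.71$.

We now average the three terms of Eq. (12) over $\tau$. For the first and third,

$$\langle tB'\rangle=t_0b'+\langle t_1Y'\rangle,\qquad\langle\tilde W(B)\rangle\ge W(\bar R)-0.01\langle Y^2\rangle .$$

For the second, put $c=\sqrt{1-t^2}$ and $c_0=\sqrt{1-t_0^2}$. Then

$$j(t)-j(t_0)-\frac{t_0}{c_0}t_1=\frac{t_1^2}{c_0(1+cc_0-tt_0)}\le0.61\,t_1^2 .$$

Concavity gives $\langle\tilde R\rangle\le\bar R$. Moreover $|\tilde R-\bar R|\le2|Y|/\bar R$, and $\bar R\ge7/4$ wherever $t_0\ne0$. Using $\langle t_1\rangle=0$ and $\tilde R\le3$, we obtain

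$$\langle\tilde Rj(t)\rangle-\bar Rj(t_0)\le0.078\langle|Yt_1|\rangle+1.83\langle t_1^2\rangle\le0.001\langle Y^2\rangle+3.4\langle t_1^2\rangle .$$

Collecting terms and using Eq. (9),

$$\langle E\rangle\ge U+\Big\langle\int dz\,\big[t_1Y'-3.4\,t_1^2-0.011\,Y^2\big]\Big\rangle,\qquad U\equiv\int\theta(\bar R)\,\bar R\,|\bar R'|\,dz .\tag{13}$$

The bracket is diagonal in Fourier space. With $q=25k^2$ one has $\hat\Pi=1/(1+q)$, and the coefficient of $|\hat Y|^2$ is

$$-\frac{0.011+0.021285\,q}{(1+q)^2}\ \ge\ -\frac1{80\,(1+0.54\,q)} .$$

Indeed, $(1+q)^2/80-(0.011+0.0213q)(1+0.54q)=0.0015-0.00224q+0.000998q^2$, which has no real zero. Since $0.54q=27k^2/2$, we find $\langle E\rangle\ge U-\langle\|Y\|^2\rangle/80$.

Expand $Y=\sum_{l\ne0}Y_l\,e^{il\omega\tau}$ and add Eq. (10). The result is

$$\langle K+E\rangle\ge U+L,\qquad L\equiv\frac12\sum_{l\ne0}\Big(l^2\omega^2-\frac1{40}\Big)\|Y_l\|^2 .\tag{14}$$

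Both $U$ and $L$ are non-negative for $\omega\ge1/5$. This proves the first half of Eq. (11).

If $\bar R$ reaches $R_m$, it rises from $R_<$ to $R_m$ and returns. Then $U\ge\bar E$ by Eq. (6).

Suppose instead that at some instant $\tau_0$ we have $R\ge6$ on an interval $I$ of length $24/5$. In Eq. (10) take $\varphi=\exp[-\frac23\,\mathrm{dist}(z,I)]$, for which the denominator is 15.3. Since $B\ge57/4$ on $I$, $B\ge0$ elsewhere and $b\le32/9$,

$$\int\varphi\,Y(\tau_0)\,dz\ge\frac{57}4\cdot\frac{24}5-\frac{32}9\Big(\frac{24}5+3\Big)=\frac{122}3 .$$

Hence $\|Y(\tau_0)\|^2>108$. On the other hand, the Cauchy–Schwarz inequality gives

$$\|Y(\tau_0)\|^2\le2L\sum_{l\ne0}\frac1{l^2\omega^2-1/40}\le4L\Big[\frac{200}3+\sum_{l\ge2}\frac{25}{l^2-1}\Big]<342\,L .$$

Thus $L>0.31$, which exceeds $\bar E$ by Eq. (6). This completes the proof of Eq. (11).

### D. Crossover temperature

Consider the two functionals

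$$\Phi_1=\sup_z\frac{\bar R}{R_m},\qquad\Phi_2=\sup_{\tau,\;|I|=24/5}\ \min_{z\in I}\frac R6 ,$$

where $I$ runs over closed intervals. They are continuous in the uniform norm. Both are less than 1 on the metastable vortex, and $\Phi_2>1$ on a grown droplet.

Every family therefore contains a path with $\max(\Phi_1,\Phi_2)=1$. A supremum equal to 1 is attained, because $R\to R_<$ at infinity, so this path is marginal. Equation (11) and $\mathcal A_3\ge0$ then give Eq. (8b).

For $T<T_1$, let $N=\lceil2T_1/T\rceil$ and consider time windows of length $1/N$ of the period. A path restricted to a window and joined to its time reverse is periodic, with frequency $N\omega/2\ge1/5$. Equation (11) thus applies to averages over a window.

Redefine $\Phi_1$ as the supremum over $z$ and over all window positions, with $b$ the window average. Every family again contains a path with $\max(\Phi_1,\Phi_2)=1$. All its windows are confined and at least one is marginal. Dividing the period into $N$ windows that include this one gives $\mathcal A\ge\bar E/N$. Since $NT<T+2T_1$, Eq. (8c) follows.

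Equation (8a) shows that for $\epsilon\le1/49$ no crossover of either order occurs above $T_1$:

$$T^*\le T_0/5=4.7\ \text{mK}.\tag{15}$$

The small-oscillation temperature, which is the definition of $T^*$ used in Ref. [2], obeys a stronger bound. Put $a=R^2/2$ and $w=\sqrt{1+R'^2}$. The second variation of Eq. (2) is

$$\delta^2E=\int dz\Big[\frac{(\delta a'-R'\delta a/R)^2}{Rw^3}+\Big(\frac2{R^4}-\frac1{R^3w}\Big)\delta a^2\Big].$$

On the nucleus, $7/4\le R<8/3$, $R'^2<0.0046$ and $B=a$. Using $(\alpha-\beta)^2\ge\alpha^2/2-\beta^2$ and $(R-2)/R^4\le27/2048$, we get

$$\delta^2E\ge\int(0.186\,\delta a'^2-0.0141\,\delta a^2)\,dz .$$

By Eq. (10), no time-dependent mode is unstable if $\omega^2>(0.0141-0.186k^2)(1+\frac{27}2k^2)$ for all $k$. The right-hand side is always less than $0.0144$. A continuous crossover can therefore occur only below $0.12\,T_0=2.8$ mK.

### E. Critical supersaturation

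Separation is observed when $S$ falls to $\mathcal N$, the logarithm of the number of attempts. Take an attempt frequency $k_BT/2\pi\hbar$ at 10 mK, one site per 100 Å, 100 m of vortex line and $10^3$ s of observation. This gives $\mathcal N\approx49$.

For $\epsilon\ge1/49$ and any $T\le14$ mK, Eqs. (7), (8b) and (8c) give

$$S>\frac{0.77\ \text{K}}{14.2\ \text{mK}}>54 .$$

The barrier vanishes at $\epsilon=0$. Hence, for any $\mathcal N\le54$, the critical chemical potential excess obeys

$$\tfrac{48}{49}\,\mu_c<\Delta\mu_{3,cr}\le\mu_c,\qquad0<T\le14\ \text{mK}.\tag{16}$$

So $\Delta x_{cr}\approx1.3\%$ is constant to about 2% of its value throughout this range. Between 4.7 and 14 mK every observable event lies in the domain of Eq. (8a), and is thermally activated.

For multiply quantized vortices, $T_0\propto n^{-3}$ and $\Omega_0\propto n^4$. The crossover bound is then lower still, 0.6 mK for $n=2$.

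## IV. Summary

We have replaced the uniform-cylinder estimates of Refs. [2,4] by bounds on the action of all axisymmetric periodic paths $R(z,\tau)$. Near the vortex spinodal, the exponent is exactly that of thermal activation over the localized nucleus above 4.7 mK. Neither the shape of the nucleus, nor a first order crossover, nor any non-negative contribution of the ³He dynamics can raise $T^*$ to 10 mK.

The same bounds change the reading of the experiments. In the vortex model a flat $\Delta x_{cr}(T)$ below 10 mK follows from the proximity of the spinodal, whether or not tunneling occurs. A small $\Delta x_{cr}$ and a plateau are thus compatible. The conflict found in Ref. [2] arises when the end of the plateau is identified with $T^*$.

These results hold within the semiclassical hollow core model, with a sharp axisymmetric interface and constant ⁴He density outside the core. A zero sound description is covered only if it fits Eq. (3). We have bounded $T^*$ rather than computed it, and the constants are not optimal. We have not explained why the measured behavior changes near 10 mK.

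## Appendix

Here we prove Eq. (12). Set $\xi=B-9/2$ and define

$$\tilde W(B)=W(3)+\big(\tfrac29-p\big)\xi-\frac{\xi^2}{100}\qquad\text{for }B\ge\tfrac92 .$$

This joins $W(\sqrt{2B})$ with continuous slope. For $B<9/2$ the second derivative is $(2-R)/R^4\ge-27/2048>-1/50$, as required.

**Protrusions.** Let $g(r)$ equal 0 for $r\le6$, $(r-\frac{27}5)/6$ for $6<r\le9$, and $3/5$ beyond. Let $G(R)=\int_0^Rg\,r\,dr$. For $R>6$, the ratio $\gamma=g/(1-h)$ is at most $3/5$. We may therefore use Eq. (5) with $s=ht+g\,\mathrm{sgn}R'$:

$$R\big(\sqrt{1+R'^2}-1\big)\ge tB'+|\partial_zG|-Rj(h|t|+g).\tag{A1}$$

On each maximal interval where $R>6$, $G$ vanishes at both ends, so $\max G\le\frac12\int|\partial_zG|\,dz$ there. Condition (ii) then gives

$$\int|\partial_zG|\,dz\ge\frac5{12}\int G\,dz.\tag{A2}$$

For $R\le6$ we have $j(ht)\le h^2j(t)$ and $Rh^2\le\tilde R$. For $R>6$, convexity gives $j(h|t|+g)\le hj(t)+(1-h)j(\gamma)$, with $Rh\le3$ and $j(\gamma)\le\frac59\gamma^2$. In both cases

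$$Rj(h|t|+g)\le\tilde R\,j(t)+Z(R),\tag{A3}$$

where $Z=0$ for $R\le6$ and $Z=\frac59Rg^2/(1-h)$ for $R>6$.

**Potential.** By Eqs. (A1)–(A3), it remains to show that $W+\frac5{12}G-Z\ge\tilde W$. This is an identity for $R\le3$.

For $R>3$, the quantity $W(3)+(\frac29-p)\xi-W(R)$ increases with $p$, because $\xi\le(R^2-9)/2$. It is thus at most its value at $p=1/4$,

$$D=\frac{R^2-9}8-(R-3)+\ln\frac R3-\frac\xi{36}.$$

It suffices to prove

$$D+Z-\tfrac5{12}G\le\frac{\xi^2}{100}.\tag{A4}$$

*For $3\le R\le6$.* Here $G=Z=0$. The function $D$ and its first derivative vanish at $R=3$, and its third derivative is $2/R^3+1/108>0$. So $D/(R-3)^2$ increases. As $D(6)<0.81$, we get $D\le0.09(R-3)^2$. Since $d\xi/dR=R(9-R)/6\ge3$, we have $\xi\ge3(R-3)$, and (A4) follows.

*For $6<R\le9$.* With $u=R-6$,

$$\xi=\frac{39}4+3u-\frac{u^2}4-\frac{u^3}{18},\qquad G=\frac{3u}5+\frac{11u^2}{20}+\frac{u^3}{18},$$

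$$D=\frac38+\frac u2+\frac{u^2}8+\ln\Big(2+\frac u3\Big)-\frac\xi{36},\qquad Z=\frac5{54}\Big(u+\frac35\Big)^2\,\frac{6+u}{3+u}.$$

We use two tangent bounds and one chord bound:

$$\xi^2\ge24\xi-144,\qquad\ln\Big(2+\frac u3\Big)\le\ln\frac52-\frac15+\frac{2u}{15},\qquad\frac{6+u}{3+u}\le2-\frac u6 .$$

They give

$$\frac{\xi^2}{100}-D-Z+\frac5{12}G\ge0.012+u\,(0.203-0.130u+0.023u^2).$$

The quadratic factor has negative discriminant, so the right-hand side is positive.

*For $R\ge9$.* Here $\xi=15$ and $Z=R/5$. The left side of (A4) has derivative $1/R-4/5<0$, so the inequality persists. This proves Eq. (12).
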